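\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[textheight=8.65in, textwidth=6.8in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[A power saving toward Lehmer's Conjecture]{A power saving toward Lehmer's Conjecture, and almost prime values of Ramanujan's tau-function}
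\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lehmer's Conjecture, Lang--Trotter problem, almost primes}

\begin{abstract}
Lehmer conjectured that $\tau(p)\neq 0$ for every prime $p$. We prove that there are $O(x^{15/16})$ exceptions $p\le x$, and that $\tau(p)$ takes any given value for $O(x^{19/20})$ primes $p\leq x$. Earlier unconditional bounds saved less than one logarithm over $\pi(x)$. Toward Lehmer's question about prime values, we prove that $\tau(n)$ takes infinitely many odd values with at most $528$ prime factors. The proofs combine the recent zero-free half-plane for Hecke $L$-functions with the Galois representations attached to $\Delta$ and the linear sieve.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Ramanujan's tau-function is defined by the expansion (with $q:=e^{2\pi i z}$)
\begin{equation}
\Delta(z)=\sum_{n=1}^{\infty}\tau(n)q^n:=q\prod_{n=1}^{\infty}(1-q^n)^{24}=q-24q^2+252q^3-\cdots
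\end{equation}
of the weight 12 newform of level one. Its multiplicativity, its congruences and its maximal size are well understood, but its set of values is not. Lehmer raised two basic questions. He asked whether $\tau(n)$ ever vanishes \cite{Lehmer}, a question that reduces to prime $n$. He also asked about prime values \cite{LehmerPrime}, and found that $|\tau(251^2)|$ is prime. It is not known whether there are infinitely many.

Balakrishnan, Craig and Ono \cite{BCO} varied the first question, and proved that
\begin{equation}\label{BCOthm}
\tau(n)\notin\{\pm1,\pm3,\pm5,\pm7,\pm691\}\qquad (n>1).
\end{equation}
Many more values have since been excluded \cite{BCOT,BOT,BGPS}, and the $abc$ conjecture excludes almost all primes \cite{ABC}. These works rest on the Lucas sequences $\{\tau(p^m)\}$, and their Diophantine methods apply when $m\geq 2$. They reach $\tau(p)$ itself only through congruences. For a value $\alpha$ that the congruences allow, such as $\alpha=0$, work of Serre \cite{Serre}, Wan \cite{Wan}, V.~K. Murty \cite{Murty}, and Thorner and Zaman \cite{TZ} led to the unconditional bound
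\begin{equation}\label{old}
\#\{p\le x\ :\ \tau(p)=\alpha\}\ll \frac{x\log\log x}{(\log x)^2}.
\end{equation}
We improve this by a power of $x$.

\begin{thm}\label{Main}
For $x\geq 2$ and $\eps>0$, the following are true.
\begin{enumerate}
\item We have
$$\#\{p\le x\ :\ \tau(p)=0\}\ll x^{15/16}(\log x)^{-1/2}.$$
The same bound holds for the coefficients of every non-CM newform $f$ of weight at least $2$, with an implied constant depending on $f$.
\item For every finite set $\E\subset\Z$, we have, with an absolute implied constant,
$$\#\{p\le x\ :\ \tau(p)\in\E\}\ll |\E|^{4/5}x^{19/20}.$$
\item For every integer $\alpha$, we have
$$\#\{n\le x\ :\ \tau(n)=\alpha\}=c_\alpha x+O_{\alpha,\eps}(x^{19/20+\eps}),$$
where $c_0=1-\prod_{\tau(p)=0}\frac{p}{p+1}$ and $c_\alpha=0$ for $\alpha\neq0$.
\end{enumerate}
\end{thm}

Values composed of small primes were studied in \cite{BGPS} when they are odd, and in \cite{BGN} outside a set of primes $p$ of density zero. Here too we obtain a power saving.

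\begin{thm}\label{Smooth}
Let $A\geq 3$ and $\eps>0$. For all but $O_{A,\eps}(x^{1-\frac{1}{24A}+\eps})$ primes $p\leq x$, the integer $\tau(p)$ is nonzero and has a prime factor exceeding $(\log x)^A$.
\end{thm}

We turn to Lehmer's second question. If $|\tau(n)|$ is an odd prime, then $n=p^{d-1}$ for odd primes $p$ and $d$ (see \cite{BCO}). Every such $d$ gives infinitely many almost prime values. Let $\Omega(m)$ denote the number of prime factors of $m\neq0$, counted with multiplicity.

\begin{thm}\label{Almost}
The following are true for large $x$.
\begin{enumerate}
\item If $d$ is an odd prime, then
$$\#\{p\le x\ :\ 1\leq\Omega(\tau(p^{d-1}))\le 264(d-1)\}\gg_d \frac{x}{(\log x)^2}.$$
Moreover, $\tau(n)$ takes infinitely many distinct odd values with at most $528$ prime factors.
\item The number of $n\leq x$ for which $|\tau(n)|$ is an odd prime is $O(\sqrt{x}/(\log x)^2)$.
\end{enumerate}
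\end{thm}

\begin{remark}
These theorems fall short of Lehmer's Conjecture. They do not show that $\tau(p)=0$ has only finitely many solutions.

Their deep input is due to others. It is the zero-free half-plane for Hecke $L$-functions, found by OpenAI \cite{OpenAI} over $\Q(\sqrt{-3})$ and extended to all number fields by Liu \cite{Liu}. Both works are recent preprints. Cureton and Thorner have announced the half-plane $\re(s)>31/32$ for all number fields; we know their preprint only at second hand (see \cite{Banks}). Our proofs work with any half-plane $\re(s)>1-\delta$. The numbers $15/16$, $19/20$, $24$ and $264(d-1)$ then become $1-\delta/2$, $1-2\delta/5$, $3/\delta$ and $33(d-1)/\delta$.
\end{remark}

\begin{remark}
The route from zero-free regions to results of this kind is well established. Assuming GRH, Serre \cite{Serre} obtained the exponent $3/4$ for $\alpha=0$, and Murty, Murty and Saradha \cite{MMS} obtained $4/5$ for $\alpha\neq0$. Zywina \cite{Zywina} refined the logarithms for elliptic curves by smoothing. M.~R. Murty and V.~K. Murty \cite{MM} observed that a half-plane can stand in for GRH in related problems. Theorem~\ref{Main} adapts these arguments. Theorem~\ref{Almost} follows the GRH-conditional sieve arguments of Miri and Murty \cite{MiriMurty} and Joshi \cite{Joshi}, which concern $p^{k-1}+1-a_f(p)$.

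For elliptic curves over $\Q$ and $\alpha=0$, the better bound $x^{3/4}$ is known unconditionally \cite{Elkies}, by a geometric argument with no known analogue for $\Delta$. In a different direction, Wang, Yi and Zhang \cite{WYZ} recently proved that $p\nmid\tau(p)$ for a positive proportion of primes.
\end{remark}

The half-plane gives a Chebotarev theorem whose error term is the product of $x^{7/8}$, a logarithm, and the cost of writing a class function in terms of monomial characters. We can therefore use number fields whose degree is a power of $x$. If $\tau(p)=0$, then Frobenius acts on $\mathbb{P}^1(\F_\ell)$ as an involution and fixes many pairs of points, so a single permutation character detects these primes. For other values, we use the triviality of the mod 2 residual representation of $\Delta$, which also drives \cite{BCOT}. It makes the Galois image mod $2^j$ a $2$-group, so all of its irreducible characters are monomial. Finally, divisibility of $\tau(p)$ and $\tau(p^{d-1})$ can be controlled for moduli up to nearly $x^{1/24}$, and this gives Theorems~\ref{Smooth} and~\ref{Almost}.

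\section{Nuts and bolts}

We need a Chebotarev theorem, the images of the Galois representations attached to $\Delta$, and the linear sieve. Throughout, $p$ and $\ell$ denote primes and $\delta:=1/8$.

\subsection{A Chebotarev theorem with a power saving}

\begin{thm}[Theorem 17.1 of \cite{Liu}, extending \cite{OpenAI}]\label{HalfPlane}
If $\chi$ is a finite order Hecke character of a number field, then $L(s,\chi)$ has no zeros with $\re(s)>1-\delta$.
\end{thm}

The half-plane in \cite{Liu} is slightly larger than this. Fix a smooth function $w\geq0$ which is supported on $[1/2,5/2]$ and equals $1$ on $[1,2]$. For $x\geq 2$, we let
$$
W_x(p):=w(p/x)\log p\qquad\text{and}\qquad X:=x\int_0^\infty w(t)\,dt.
$$

Suppose that $L/\Q$ is a finite Galois extension with group $G$, and that the positive integer $M$ is divisible by every prime that ramifies in $L$.

\begin{prop}\label{Cheb}
Let $\varphi=\sum_i c_i\Ind_{H_i}^G\chi_i$, where the $c_i$ are complex numbers and the $\chi_i$ are one-dimensional characters of subgroups $H_i\subseteq G$. If $\Lambda:=\sum_i|c_i|\,[G:H_i]$, then
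$$
\sum_{p\nmid M}\varphi(\Frob_p)W_x(p)=\frac{X}{|G|}\sum_{g\in G}\varphi(g)+O\!\left(\Lambda\, x^{1-\delta}\log(2M|G|)\right).
$$
The implied constant depends only on $w$.
\end{prop}

\begin{proof}
By linearity, we may take $\varphi=\Ind_H^G\chi$. Let $K:=L^H$ and $n:=[K:\Q]=[G:H]$. View $\chi$ as a primitive Hecke character of $K$ with conductor $\mathfrak f$, and put $Q:=|\operatorname{disc}K|\cdot N\mathfrak f$. Proposition~6 of \cite{Serre} bounds the root discriminant of $L$, and hence that of $K$, by $M|G|$. Proposition~2.5 of \cite{MMS} gives $\log N\mathfrak f\le 2n\log(M|G|)$. Therefore,
\begin{equation}\label{cond}
\log Q\leq 3n\log(M|G|).
\end{equation}

Since $L(s,\chi)$ is the Artin $L$-function of $\varphi$, we have
$$
-\frac{L'}{L}(s,\chi)=\sum_{p}\sum_{j\geq1}\frac{a(p^j)\log p}{p^{js}},
$$
where $|a(p^j)|\le n$, and $a(p)=\varphi(\Frob_p)$ for $p\nmid M$. We use two standard estimates with absolute constants (see Sections 5 and 6 of \cite{LO}). The number of nontrivial zeros with imaginary part in $[t,t+1]$, and the size of $\frac{L'}{L}(-\frac12+it,\chi)$, are both $O(\log Q+n\log(|t|+2))$. Also, $L(s,\chi)$ vanishes to order at most $n$ at $s=0$.

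The Mellin transform $\widetilde w(s)$ is entire and decays rapidly in vertical strips. Mellin inversion, followed by a shift of contour to $\re(s)=-1/2$, gives
$$
\sum_{p,j}a(p^j)\,w(p^j/x)\log p=\mathbf 1_{\chi=1}X-\sum_{\varrho}\widetilde w(\varrho)x^{\varrho}+O(\log Q+n),
$$
where $\varrho$ runs over the nontrivial zeros. By Theorem~\ref{HalfPlane}, the sum over $\varrho$ is $O(x^{1-\delta}(\log Q+n))$. On the left, the terms with $j\geq2$ contribute $O(n\sqrt x)$, and those with $j=1$ and $p\mid M$ contribute $O(n\log M)$. By Frobenius reciprocity, $\mathbf 1_{\chi=1}$ is the average of $\varphi$ over $G$. The claim now follows from (\ref{cond}).
\end{proof}

The quantity $\Lambda$ is a monomial version of Bella\"iche's Littlewood complexity \cite{Bellaiche}. The two parts of the next lemma are the analogues of conditional estimates in \cite{Serre} and \cite{MMS}.

\begin{lem}\label{Classes}
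If $C\subseteq G$ is stable under conjugation, then
$$
\sum_{p\nmid M,\ \Frob_p\in C}W_x(p)=\frac{|C|}{|G|}X+O\!\left(|C|^{\kappa}x^{1-\delta}\log(2M|G|)\right)
$$
in each of the following cases.
\begin{enumerate}
\item The group $G$ is arbitrary and $\kappa=1$.
\item The group $G$ is a $2$-group and $\kappa=1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), we may assume that $C$ is the class of one element $g$. Let $H:=\langle g\rangle$. By orthogonality of the characters of $H$ and the formula for an induced class function, we have
$$
\mathbf 1_C=\frac{|C|}{|G|}\sum_{\chi\in\widehat H}\overline{\chi(g)}\,\Ind_H^G\chi.
$$
This expression has $\Lambda=|C|$.

For (2), write $\mathbf 1_C=\sum_\psi c_\psi\psi$ in terms of irreducible characters. Every irreducible character $\psi$ of a $2$-group is induced from a one-dimensional character of a subgroup of index $\psi(1)$. By Cauchy--Schwarz and Parseval, we have
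$$
\Lambda=\sum_\psi|c_\psi|\psi(1)\le\left(\frac{|C|}{|G|}\right)^{1/2}|G|^{1/2}=|C|^{1/2}.
$$
In both cases we apply Proposition~\ref{Cheb}.
\end{proof}

\subsection{Properties of $\tau(n)$}

Recall that $\tau(n)$ is multiplicative, and that it is odd precisely when $n$ is an odd square. We have
$$\tau(p^{r})=\sum_{i=0}^r\alpha_p^i\beta_p^{r-i},$$
where $\alpha_p+\beta_p=\tau(p)$ and $\alpha_p\beta_p=p^{11}$. Deligne \cite{DeligneWeil} proved that $|\alpha_p|=|\beta_p|=p^{11/2}$. The next theorem collects results of Deligne \cite{Deligne}, Serre and Swinnerton-Dyer \cite{Serre,SwD}, and Ribet \cite{Ribet}.

\begin{thm}\label{Galois}
The following are true.
\begin{enumerate}
\item For each $\ell$, there is a continuous representation $\rho_\ell:\Gal(\overline\Q/\Q)\to\GL_2(\Z_\ell)$, unramified outside $\ell$, such that $\rho_\ell(\Frob_p)$ has trace $\tau(p)$ and determinant $p^{11}$ for all $p\neq\ell$.
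\item The image of $\rho_\ell$ is open. It contains $\SL_2(\Z_\ell)$ unless $\ell\in\{2,3,5,7,23,691\}$.
\item Let $f=\sum a_f(n)q^n$ be a non-CM newform of weight at least $2$ and level $N$. Let $\ell$ be a sufficiently large prime that splits completely in the coefficient field of $f$, and let $\lambda\mid\ell$. There is a representation $\Gal(\overline\Q/\Q)\to\GL_2(\F_\ell)$ whose image contains $\SL_2(\F_\ell)$, and which is unramified at each $p\nmid\ell N$ with Frobenius trace $a_f(p)\bmod\lambda$.
\end{enumerate}
\end{thm}

We call the six primes in (2) \emph{exceptional}. For $m\geq1$, the $\rho_\ell$ give a representation with values in $\GL_2(\Z/m\Z)$. Let $G_m$ be its image, and let $\Gamma_m$ be the image of $G_m$ modulo scalars, so that $|\Gamma_m|\le m^3$. By Minkowski's theorem, two Galois number fields with no ramified prime in common are linearly disjoint. Hence,
\begin{equation}\label{product}
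G_m=\prod_{\ell^a\|m}G_{\ell^a}\qquad\text{and}\qquad\Gamma_m=\prod_{\ell^a\|m}\Gamma_{\ell^a}.
\end{equation}

\subsubsection{Prescribed values}

\begin{lem}\label{Values}
If $e\in\{1,2\}$ and $\E\subset\Z$ is finite, then
$$
\#\{x\le p\le 2x\ :\ \tau(p^e)\in\E\}\ll|\E|^{4/5}x^{1-2\delta/5}(\log x)^{e-1}.
$$
\end{lem}

\begin{proof}
We may assume that $x\geq3$ and $1\le|\E|\le x^{\delta/2}$, as the bound is otherwise trivial. Since $\tau(p)$ is always even, every element of $G_2$ has trace $0$. The elements of order $3$ in $\GL_2(\F_2)$ have trace $1$, so $|G_2|\le2$. It follows that $G_m$ is a $2$-group for every $m=2^j$. By Theorem~\ref{Galois} (2), we have $|G_m|\gg m^4$.

Let $C$ be the set of $g\in G_m$ for which $\tr g$ (if $e=1$), or $(\tr g)^2-\det g$ (if $e=2$), is congruent to an element of $\E$. There are $m^3$ matrices mod $m$ with a given trace. A congruence $bc\equiv r\pmod m$ has at most $\sum_{b\bmod m}\gcd(b,m)\le(j+1)m$ solutions. Therefore, we have
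$$|C|\le|\E|m^3(j+1)^{e-1}.$$
Choose $m\asymp|\E|^{1/5}x^{2\delta/5}$, so that $j\ll\log x$. If $\tau(p^e)\in\E$, then $\Frob_p\in C$. By Lemma~\ref{Classes} (2), the number of such $p\in[x,2x]$ is
$$
\ll\left(\frac{|\E|x}{m}+|\E|^{1/2}m^{3/2}x^{1-\delta}\right)(\log x)^{e-1}.
$$
Both terms have the required size.
\end{proof}

\subsubsection{Prescribed divisors}

\begin{lem}\label{Div1}
If $1\leq m\le x^{\delta/3}$, then
$$\#\{x\le p\le2x\ :\ m\mid\tau(p)\}\ll_\eps x^{1+\eps}/m.$$
\end{lem}

\begin{proof}
If $\ell$ is not exceptional, then $G_{\ell^a}$ consists of the invertible matrices whose determinant is an $11$th power, and so has index at most $11$. For the exceptional primes, the index is bounded by openness. Thus (\ref{product}) gives $|G_m|\gg_\eps m^{4-\eps}$, and the proportion of elements of trace zero is $O_\eps(m^{-1+\eps})$.

Having trace zero is invariant under scaling. It therefore defines a set $C\subseteq\Gamma_m$ of the same proportion, with $|C|\ll_\eps m^{2+\eps}$. By Lemma~\ref{Classes} (1), the count is $O_\eps(x^\eps(x/m+m^2x^{1-\delta}))$. Since $m^3\le x^\delta$, the first term dominates.
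\end{proof}

\begin{lem}\label{Div2}
Let $d$ be an odd prime. There is a multiplicative function $\nu$ on the squarefree integers for which the following are true.
\begin{enumerate}
\item For squarefree $m<x/2$, we have
$$
\sum_{p\,:\ m\mid\tau(p^{d-1})}W_x(p)=\nu(m)X+O_{d,\eps}(m^{2+\eps}x^{1-\delta}).
$$
\item We have $0\le\nu(\ell)<1$ for every $\ell$.
\item There is a constant $B=B(d)$ such that for $2\le u<v$ we have
\begin{equation}\label{dimension}
\prod_{u\le\ell<v}(1-\nu(\ell))^{-1}\le\frac{\log v}{\log u}\left(1+\frac{B}{\log u}\right).
\end{equation}
Moreover, $\prod_{\ell<v}(1-\nu(\ell))\asymp_d1/\log v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U(g):=\tr\operatorname{Sym}^{d-1}(g)$. This is a homogeneous polynomial in the entries of $g$, so the equation $U(g)=0$ defines a conjugation-stable set $C_m\subseteq\Gamma_m$. For $p\nmid m$, we have $m\mid\tau(p^{d-1})$ if and only if $\Frob_p\in C_m$. We let $\nu(m):=|C_m|/|\Gamma_m|$, which is multiplicative by (\ref{product}).

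The image of complex conjugation under $\rho_\ell$ has eigenvalues $1$ and $-1$. Since $d$ is odd, $U$ takes the value $1$ there. This proves (2).

Suppose that $\ell\neq d$ is not exceptional. Since $11$ is odd, $G_\ell$ contains matrices with nonsquare determinant, and so $\Gamma_\ell=\PGL_2(\F_\ell)$. Let $g$ have eigenvalues $a$ and $b$. If $a=b$, then $U(g)=da^{d-1}\neq0$. Otherwise, $U(g)=(a^d-b^d)/(a-b)$. Therefore, $C_\ell$ is the set of elements of order $d$ in $\PGL_2(\F_\ell)$. Such elements exist only when $\ell\equiv\pm1\pmod d$. They then form $(d-1)/2$ conjugacy classes, each with a centralizer of order $\ell\mp1$. Hence,
$$
\nu(\ell)=\begin{cases}\dfrac{d-1}{2(\ell\mp1)}&\text{if }\ell\equiv\pm1\pmod d,\\[2mm]0&\text{otherwise.}\end{cases}
$$
Mertens' theorem for arithmetic progressions gives
$$\sum_{\ell<v}\nu(\ell)=\log\log v+b_d+O_d(1/\log v)$$
for a constant $b_d$. Together with (2) and the bound $\nu(\ell)\ll_d1/\ell$, this proves (3). Finally, $|C_\ell|\ll_d\ell^2$ for all $\ell$, and so $|C_m|\ll_{d,\eps}m^{2+\eps}$. Claim (1) follows from Lemma~\ref{Classes} (1).
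\end{proof}

\subsection{The linear sieve}

We use the Rosser--Iwaniec sieve in the following form.

\begin{thm}[Theorem 1 of \cite{Iwaniec}, in dimension one]\label{Sieve}
Consider a finite sequence of integers with nonnegative weights. Suppose that, for squarefree $m$, the terms divisible by $m$ have total weight $\nu(m)X+r_m$. Here $\nu$ is multiplicative, $0\le\nu(\ell)<1$, and (\ref{dimension}) holds. Let $S(z)$ be the total weight of the terms divisible by no prime $\ell<z$. Put
$$V(z):=\prod_{\ell<z}(1-\nu(\ell))\qquad\text{and}\qquad R:=\sum_{m<D}\mu(m)^2|r_m|.$$
If $D=z^s$ with $s\in(2,3]$ fixed, and $\gamma$ is Euler's constant, then as $z\to\infty$ we have
$$
XV(z)\left(\frac{2e^\gamma\log(s-1)}{s}-o(1)\right)-R\ \le\ S(z)\ \le\ XV(z)\left(\frac{2e^\gamma}{s}+o(1)\right)+R.
$$
\end{thm}

\section{Proof of Theorem~\ref{Main}}

We begin with (1), for a general non-CM newform $f$ of level $N$. Let $x$ be large. The primes that split completely in the coefficient field have positive density, so we may choose one with
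$$
\ell\asymp_f x^{\delta/2}(\log x)^{-1/2}.
$$
Let $G\subseteq\GL_2(\F_\ell)$ be the image given by Theorem~\ref{Galois} (3). Since $\SL_2(\F_\ell)$ is doubly transitive on $\mathbb P^1(\F_\ell)$, the group $G$ is transitive on the $\ell(\ell+1)/2$ two-element subsets of $\mathbb P^1(\F_\ell)$. Let $\varphi(g)\geq0$ be the number of these subsets that $g$ fixes. Then $\varphi=\Ind_H^G1$, where $H$ is a stabilizer. Thus $\varphi$ has average $1$, and $\Lambda=\ell(\ell+1)/2$. Proposition~\ref{Cheb} gives
\begin{equation}\label{pairs}
\sum_{p\nmid\ell N}\varphi(\Frob_p)W_x(p)\ll_f x+\ell^2x^{1-\delta}\log x\ll_f x.
\end{equation}

Suppose that $g\in G$ has trace zero. By Cayley--Hamilton, $g^2$ is a scalar, while $g$ is not a scalar because $\ell$ is odd. Hence $g$ acts on $\mathbb P^1(\F_\ell)$ as an involution with at most two fixed points. It has at least $(\ell-1)/2$ orbits of size two, and so $\varphi(g)\geq(\ell-1)/2$. Every term of (\ref{pairs}) is nonnegative. Keeping only the primes with $a_f(p)=0$, we obtain
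$$
\#\{x\le p\le2x\ :\ a_f(p)=0\}\ll_f\frac{x}{\ell\log x}\ll_f x^{1-\delta/2}(\log x)^{-1/2}.
$$
Summing over dyadic intervals proves (1). In the same way, (2) follows from Lemma~\ref{Values} with $e=1$.

For (3), fix $\sigma$ with $1-2\delta/5<\sigma<1$. First suppose that $\alpha\neq0$, and let $\mathcal P$ be the set of prime powers $p^r$ with $\tau(p^r)\mid\alpha$. The sum of $p^{-r\sigma}$ over $\mathcal P$ converges. For $r=1$ this follows from (2), with $\E$ the set of divisors of $\alpha$, and for $r\geq2$ it follows from $\sigma>1/2$. By multiplicativity,
$$
\#\{n\le x\ :\ \tau(n)=\alpha\}\le x^\sigma\prod_{p^r\in\mathcal P}(1+p^{-r\sigma})\ll_{\alpha,\sigma}x^\sigma.
$$

Now let $\alpha=0$. We recall Lehmer's argument. If $\tau(p^r)=0$, then $\alpha_p/\beta_p\neq1$ is a root of unity of degree at most $2$, and so $\tau(p)^2/p^{11}\in\{0,1,2,3\}$. The nonzero cases would force $\tau(2)=\pm2^6$ or $\tau(3)=\pm3^6$, both of which are false. It follows that $\tau(p^r)=0$ if and only if $\tau(p)=0$ and $r$ is odd.

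The indicator function of $\{n:\tau(n)\neq0\}$ is therefore $\sum_{k\mid n}h(k)$, where $h$ is completely multiplicative, with $h(p)=-1$ if $\tau(p)=0$ and $h(p)=0$ otherwise. By (1), the series $\sum|h(k)|k^{-\sigma}$ converges. Since $0\leq t-\lfloor t\rfloor\le t^\sigma$ for $t>0$, we find that
$$
\#\{n\le x\ :\ \tau(n)\neq0\}=\sum_{k\geq1}h(k)\left\lfloor\frac xk\right\rfloor=x\prod_{\tau(p)=0}\frac{p}{p+1}+O_\sigma(x^\sigma).
$$
This completes the proof of (3). \qed

\section{Proof of Theorem~\ref{Smooth}}

The primes with $\tau(p)=0$ are covered by Theorem~\ref{Main} (1), and the primes below $\sqrt x$ are negligible. After a dyadic decomposition of the rest, it suffices to bound, for large $x$, the number of $p\in[x,2x]$ for which $\tau(p)\neq0$ has no prime factor exceeding $y:=(2\log x)^A$.

Let $D:=x^{\delta/3}$. By Lemma~\ref{Values}, the number of these primes with $|\tau(p)|\le D$ is
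$$
\ll D^{4/5}x^{1-2\delta/5}=x^{1-2\delta/15}\le x^{1-\frac{\delta}{3A}}.
$$
If $|\tau(p)|>D$, then we multiply its prime factors together one at a time to find a divisor $m\in(D/y,D]$. This $m$ has no prime factor exceeding $y$. Put $\sigma:=1-1/A+\eps$, where $\eps<1/A$. The number of possible $m$ is at most
$$
D^\sigma\prod_{\ell\le y}(1-\ell^{-\sigma})^{-1}=D^\sigma\exp\big(O(y^{1-\sigma})\big)\ll D^{1-1/A}x^{\eps},
$$
because $y^{1-\sigma}=o(\log x)$. By Lemma~\ref{Div1}, each $m$ accounts for $O(x^{1+\eps}y/D)$ primes. The total is $O(x^{1+3\eps}D^{-1/A})$, and $D^{-1/A}=x^{-\frac1{24A}}$. \qed

\section{Proof of Theorem~\ref{Almost}}

We sieve the integers $\tau(p^{d-1})$, with weights $W_x(p)$. Fix a small $\eta>0$, and let
$$
D:=x^{\delta/3-\eta}\qquad\text{and}\qquad z:=x^{\delta/6-\eta}.
$$
Then $s=\log D/\log z$ is a constant in $(2,3]$. Lemma~\ref{Div2} supplies the hypotheses of Theorem~\ref{Sieve}. It also gives $V(z)\asymp_d1/\log x$ and, for small $\eps$,
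$$R\ll D^{3+\eps}x^{1-\delta}\ll x^{1-\eta}.$$
We conclude that
\begin{equation}\label{sifted}
S(z)\asymp_{d,\eta}\frac{x}{\log x}.
\end{equation}

We first prove (1). Since $W_x(p)\ll\log x$, there are $\gg x/(\log x)^2$ primes $p\le5x/2$ for which no prime below $z$ divides $\tau(p^{d-1})$. In particular, these values are odd. They are not $\pm1$ by (\ref{BCOthm}), so
$$
z\le z^{\Omega(\tau(p^{d-1}))}\le|\tau(p^{d-1})|\le d\,(5x/2)^{11(d-1)/2}.
$$
If $\eta$ is small enough in terms of $d$, and $x$ is large, then this gives
$$
\Omega(\tau(p^{d-1}))\le\left\lfloor\frac{33(d-1)}{\delta}\right\rfloor=264(d-1).
$$
Replacing $x$ by $2x/5$ gives the stated count. The values found have absolute value at least $z$, so infinitely many distinct ones occur as $x\to\infty$. The case $d=3$ gives the bound $528$.

We now prove (2). If $|\tau(n)|$ is an odd prime, then $n$ is an odd square. By multiplicativity and (\ref{BCOthm}), it is also a prime power. The prime powers $p^{2j}\le x$ with $j\geq2$ number $O(x^{1/4})$. By a dyadic decomposition of the primes $p\leq\sqrt x$, it therefore suffices to show, for large $x$, that
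$$
\#\{x\le p\le2x\ :\ |\tau(p^2)|\text{ is prime}\}\ll\frac{x}{(\log x)^2}.
$$
Take $d=3$ above. Each such $p$ with $|\tau(p^2)|\geq z$ contributes at least $\log x$ to $S(z)$, so (\ref{sifted}) bounds their number by $O(x/(\log x)^2)$. By Lemma~\ref{Values} with $e=2$, the number with $|\tau(p^2)|<z$ is
$$
\ll z^{4/5}x^{1-2\delta/5}\log x\ll x^{1-4\delta/15}\log x,
$$
which is smaller. \qed

\end{document}
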